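\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pt}{\partial_t}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\lin}{\mathrm{lin}}

\begin{document}
\parindent=0pt
\parskip=3pt

\title[Scattering threshold for 2D DKG systems]
{The sharp spatial decay threshold for scattering in the 2D Dirac--Klein-Gordon equations}
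\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Dirac--Klein-Gordon system with a massless Dirac field and a massive scalar field. We prove linear scattering for data of Sobolev regularity $s>1/2$ which carry a weight $\jb{x}^{\sigma}$ with $\sigma>1/4$. Only the charge is assumed small, so the scalar field may be arbitrarily large. The exponent $1/4$ is sharp: for every $\sigma<1/4$ and all large $s$, there are arbitrarily small smooth data with this weight whose solutions are unbounded in the Sobolev norm. We also extend the known sharp pointwise decay estimates to large scalar fields, under weaker assumptions on the data.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}

The Dirac--Klein-Gordon system couples a spinor $\psi$ to a real scalar field $v$ by a Yukawa interaction. We consider it in $\R^{1+2}$, with a massless spinor and a scalar of unit mass:
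\begin{equation}\label{DKG}
\left\{\begin{aligned}
-i\gamma^\mu\partial_\mu\psi&=v\psi,\\
-\Box v+v&=\psi^*\gamma^0\psi,
\end{aligned}\right.
\qquad (\psi,v,\pt v)_{|t=0}=U_0=(\psi_0,v_0,v_1).
\end{equation}
Here $\Box=-\pt^2+\Delta$, $\gamma^0=\beta$ and $\gamma^a=\beta\alpha^a$, where
\[
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\alpha^1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\alpha^2=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\]
We write $U=(\psi,v,\pt v)$ and $\X^s=H^s\times H^{s+\frac12}\times H^{s-\frac12}$. The free flow is denoted by $S(t)$, and $(\psi^{\lin},v^{\lin})$ is the free solution with data $U_0$.

Gr\"unrock and Pecher \cite[Theorems 1.1 and 1.2]{GP} proved that \eqref{DKG} is globally well-posed in $\X^0$ for data of any size, and that $U$ is continuous in time with values in $\X^s$ when $U_0\in\X^s$, $s\ge0$. Their result does not describe the solution for large times. Decay and scattering are known for small data that are very regular and strongly localized \cite{DW,DLMY,Zhang}. We determine how much localization is needed for scattering, and we remove the smallness assumption on the scalar field.

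\begin{theorem}\label{thm:main}
Let $s>\frac12$, $\sigma>\frac14$ and $K>0$. There exists $\varepsilon_0>0$ such that the following statements hold whenever $\|\psi_0\|_{L^2}\le\varepsilon_0$.
\begin{enumerate}
\item {\rm Linear scattering.} If
\begin{equation}\label{hyp}
\|U_0\|_{\X^s}+\|\jb{x}^\sigma U_0\|_{\X^{1/4}}\le K,
\end{equation}
then there exists $U_+\in\X^s$ such that $\displaystyle\lim_{t\to\infty}\|U(t)-S(t)U_+\|_{\X^s}=0$.
\item {\rm Pointwise decay.} If $s>5$ and $\|\jb{x}U_0\|_{\X^s}\le K$, then for $t\ge0$
\begin{equation}\label{decay}
\jb{t+|x|}^{\frac12}\jb{t-|x|}^{\frac12}|\psi-\psi^{\lin}|+\jb{t+|x|}\,|v-v^{\lin}|\le C(s,K)\|\jb{x}\psi_0\|_{H^s}.
\end{equation}
\end{enumerate}
\end{theorem}

The exponent $\frac14$ in \eqref{hyp} cannot be lowered, even for small and very regular data.

\begin{theorem}\label{thm:sharp}
Let $0\le\sigma<\frac14$, $s'\ge\frac12$ and $s\ge2$, with $(1-4\sigma)s>s'+\sigma$. For every $\varepsilon>0$ there exists $U_0\in C^\infty$ with
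\[
\|U_0\|_{\X^s}+\|\jb{x}^\sigma U_0\|_{\X^{s'}}\le\varepsilon
\qquad\text{and}\qquad
\limsup_{t\to\infty}\|v(t)\|_{H^{s+1/2}}=\infty.
\]
In particular, this solution does not scatter in $\X^s$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains the two-dimensional theorems of Dong--Li--Ma--Yuan \cite{DLMY} and Zhang \cite{Zhang}. Their hypotheses imply \eqref{hyp} with $s=N$, where $N\ge14$ and $N\ge6$ respectively, and they obtain scattering in the weaker norm $H^{N-1}\times H^N\times H^{N-1}$. Their hypotheses also imply that of (ii) with $s=6$. By \eqref{decay}, the solution has the sharp decay rates whenever the free solution has them. This is the case under the hypotheses of \cite{DLMY,Zhang}, and also when $\jb{x}^\sigma U_0\in\X^s$ for some $\sigma>1$ and $s>5$ (see \S\ref{Se:end}).
\end{remark}

\begin{remark}
When the Dirac mass is more than half of the positive scalar mass, Bejenaru and Borges \cite{BB} proved small data scattering in $\X^s$, $s>\frac12$, with no weight. Theorem \ref{thm:main} reaches the same regularity in the massless case. Theorem \ref{thm:sharp} with $\sigma=0$ shows that the unweighted statement is false in this case for every $s\ge2$.
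\end{remark}

\begin{remark}
The two theorems identify $\frac14$ as the infimum of the weights for which scattering holds at every regularity $s>\frac12$. We do not settle the endpoint $\sigma=\frac14$, the best weight for one fixed $s$, or the case of large charge.
\end{remark}

\subsection{References}

The local theory for \eqref{DKG} is due to Bournaveas \cite{Bo} and to D'Ancona--Foschi--Selberg \cite{DFS}, whose null structure we use. The first asymptotic result for a massless spinor in two dimensions was obtained by Dong and Wyatt \cite{DW}, for compactly supported data. The support condition was removed in \cite{DLMY}. The best result known to us is that of Zhang \cite{Zhang}, which requires $U_0$ to be small in $H^6\times H^7\times H^6$, with weights up to $\jb{x}^7$.

In three dimensions, the vector field method was adapted to the system by Bachelot \cite{Ba}. Candy and Herr \cite{CH} treated resonant masses using additional angular regularity. Cai--Dong--Li--Zhao \cite{CDLZ} allowed a large scalar field for regular, localized data.

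Several of our tools are classical. We use hyperboloids as in Klainerman \cite{Kl}, the Cauchy--Schwarz method for convolution estimates as in Tao \cite{Tao}, and differences of regularized solutions as in Bona--Smith \cite{BS}. The first step of Lemma \ref{le:shell} is a Lorentzian version of the $L^{3/2}\to L^3$ bound for averages over plane curves, and its proof follows the cubing argument known in that setting; see Oberlin \cite{Ob}. Theorem \ref{thm:sharp} rests on resonant geometric optics \cite{JMR}, which we justify in the Wiener algebra as in \cite{CDS}.

\subsection{Major difficulties}

First, under \eqref{hyp} even free waves need not decay much faster than $t^{-1/4}$ in $L^\infty$. Arguments that rely on the rates $t^{-1/2}$ and $t^{-1}$ are therefore not available.

Second, the system is resonant, since the sum of two null momenta can lie on the unit mass shell. This plays no role for strongly localized data, because the spinor then stays near the light cone. For weakly localized data it is the main effect. Three resonant packets of length $\ell$, width $\ell^{1/2}$ and $L^2$ norm $A$ have amplitude $A\ell^{-3/4}$, and they overlap for a time $\ell$. They interact strongly once $A\gtrsim\ell^{-1/4}$, which explains the threshold. The normals to the three characteristic surfaces are coplanar at every resonance, so the $L^2$ convolution estimates of \cite{BCW,BHT} do not apply.

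\subsection{Key points of the proof}

The main step is Proposition \ref{pro:tri}. It bounds the Yukawa form $\int v\,\phi^*\beta\psi$ on the time interval $t\sim T$, with a gain $T^{-c}$. One of the three factors must have slightly more than a quarter of a derivative along the Lorentz vector fields, and slightly more than half of an ordinary derivative. The other two factors are measured only at the regularity of $\X^0$. The exponent $\frac14$ comes from a convolution estimate on mass shells.

To use a fraction of a vector field, we split the solution into levels $M=1,2,4,\dots$. On level $M$, a Lorentz field costs $M$ and a derivative costs $M^{1/2}$. By the Leibniz rule, a product belongs to the higher of its two levels, and we place the loss on the lower one. No normal form is needed. The gain $T^{-c}$ makes a large scalar field perturbative at late times.

For Theorem \ref{thm:sharp}, we use the instability by which a Dirac wave of low frequency decays into two waves of much higher frequency. A Lorentz boost then places this process at the scale allowed by the weight.

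\subsection{Outline of the paper}

Section \ref{Se:pre} contains the notation, the linear estimates, the estimates on hyperboloids and the convolution estimate. The trilinear estimate is proved in Section \ref{Se:tri}. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Sections \ref{Se:main} and \ref{Se:sharp}.

\section{Preliminaries}\label{Se:pre}

\subsection{Notation and conventions}

Let $r=|x|$ and $\D=\pt+\alpha\cdot\nabla$, so that the Dirac equation reads $\D\psi=iv\beta\psi$. A \emph{field} is a scalar or spinor function, and scalars may be complex in the linear and trilinear estimates. The Fourier variable $k=(\tau,\xi)$ corresponds to the wave $e^{i(x\cdot\xi-t\tau)}$. We write $k\circ k'=\tau\tau'-\xi\cdot\xi'$ and $k^2=k\circ k$, while $|k|$ is the Euclidean norm.

On scalars, let $\Omega=x_1\partial_2-x_2\partial_1$ and $L_a=t\partial_a+x_a\pt$. On spinors, the same letters denote the modified operators of \cite{Ba}, obtained by subtracting $\frac12\gamma^1\gamma^2$ and $\frac12\alpha^a$ respectively. These operators commute with $\Box$ and $\gamma^\mu\partial_\mu$. They obey the Leibniz rule on $v\psi$ and on $\phi^*\beta\psi$. For $M\ge1$ set
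\[
\Gamma_M=\{M^{-\frac12}\partial_\mu,\ M^{-1}\Omega,\ M^{-1}L_a\},\qquad \Gamma=\Gamma_1,
\]
and let $\Gamma_M^I$ denote a word of length $|I|$ in these letters. Finally,
\[
\K_{T,M}=\{T/2\le t\le2T,\ r\le t+M\}.
\]
We fix cut-offs $\chi_T(t)=\chi(t/T)$ supported in $[T/2,2T]$, whose sum over dyadic $T\ge1$ equals $1$ for $t\ge1$.

\subsection{Function spaces and linear estimates}

Let $\Pi(n)=\frac12(1+\alpha\cdot n)$ for $|n|=1$. For $T\ge1$ and $0\le b\le1$ we use the rescaled Bourgain norms
\begin{align*}
\|\psi\|_{X_T^b}^2&=T^{-1}\sum_\pm\big\|\jb{T(\tau\mp|\xi|)}^b\,\Pi(\pm\xi/|\xi|)\widehat\psi\big\|_{L^2}^2,\\
\|v\|_{X_T^b}^2&=T^{-1}\big\|\jb{\xi}^{\frac12}\jb{T(|\tau|-\jb{\xi})}^b\,\widehat v\big\|_{L^2}^2.
\end{align*}
The quantities $|\tau\mp|\xi||$ and $||\tau|-\jb\xi|$ are called \emph{modulations}. From now on $\frac12<b<1$. We record three elementary facts.

(F1) A field $u$ is a sum of two integrals $\int e^{it\mu}u_\mu\dd\mu$, where $u_\mu$ is a free half-wave and $|\mu|$ is the modulation. Moreover $\int\|u_\mu(0)\|\dd\mu\lesssim\|u\|_{X_T^b}$, the norm being $L^2$ for spinors and $H^{1/2}$ for scalars.

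(F2) Multiplication by $e^{i(x\cdot\xi-t\tau)}$ has norm $O(\jb{Tk}^2)$ on $X_T^b$. For spinors this follows by interpolation between $b=0$ and $b=1$. Hence multiplication by $a$ has norm $O(\int\jb{Tk}^2|\widehat a|\dd k)$.

(F3) We have $\|u\|_{L^2_{t,x}}\lesssim T^{1/2}\|u\|_{X_T^b}$. The part of $u$ with modulation at least $D$ has $L^2_{t,x}$ norm $O(D^{-1/2}\|u\|_{X_T^b})$. Also,
\[
\|\D\psi\|_{L^2_{t,x}}\lesssim\sum_{|I|\le1}\|\partial^I\psi\|_{X_T^b},\qquad
\|(1-\Box)v\|_{L^2_{t,x}}\lesssim\sum_{|I|\le2}\|\partial^Iv\|_{X_T^b}.
\]

Let $\|u(t)\|_0$ denote $\|\psi(t)\|_{L^2}$ or $\|(v,\pt v)(t)\|_{H^{1/2}\times H^{-1/2}}$. For a source term, let $\|F(t)\|_*$ denote its norm in $L^2$ or in $H^{-1/2}$ respectively. Let $\|F\|_{X_T^*}$ be the norm dual to $X_T^{1-b}$, for the pairing $\int\phi^*\beta F$ or $\int vF$.

\begin{lemma}\label{le:lin}
Let $-i\gamma^\mu\partial_\mu u=F$ or $(1-\Box)u=F$ for $t\ge0$. Suppose that $F=F_0+\sum_TF_T$, with $F_0$ supported in $t\le T_0$ and $F_T$ supported in $T/2\le t\le2T$. Then
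\[
\sup_t\|u(t)\|_0+\sup_T\|\chi_Tu\|_{X_T^b}\lesssim\|u(0)\|_0+C(T_0)\big\|\|F_0\|_*\big\|_{L^2_t}+\sum_T\|F_T\|_{X_T^*}.
\]
\end{lemma}

\begin{proof}
Split $u$ into half-waves, conjugate by the free flow and rescale time. The estimate then follows from $\|\chi\int_0^tf\|_{H^b}\lesssim\|f\|_{H^{b-1}}$, see \cite[Lemma 2.1]{GTV}, and from $H^b\subset L^\infty$. The wave generated by $F_T$ vanishes for $t<T/2$ and is free for $t>2T$.
\end{proof}

\subsection{Estimates on hyperboloids}

Given $T,M\ge1$, set $t'=t+2M$, $\rho=(t'^2-r^2)^{1/2}$ and $L'_a=L_a+2M\partial_a$. We parametrize the level set $\Sigma_\rho$ of $\rho$ by $x$, and define
\[
e(v)=|v|^2,\quad e(\psi)=\psi^*\Big(1-\frac{\alpha\cdot x}{t'}\Big)\psi,\quad
E_\rho(u)^2=\int_{\Sigma_\rho\cap\{T/2\le t\le2T\}}e(u)\dd x.
\]
By conservation of charge and energy, $E_\rho$ of a free wave is bounded by the norm of its data in $L^2$ or in $H^1\times L^2$. Hence (F1) gives
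\begin{equation}\label{flux}
E_\rho(\psi)\lesssim\|\psi\|_{X_T^b},\qquad E_\rho(v)\lesssim\|\jb{\nabla}^{\frac12}v\|_{X_T^b}.
\end{equation}

\begin{lemma}\label{le:sob}
If $u$ is supported in $\K_{T,M}$, then
\[
\sup_{\Sigma_\rho}e(u)\lesssim(T+M)^{-2}\sum_{|I|+|J|\le2}E_\rho(L'^Iu)E_\rho(L'^Ju).
\]
\end{lemma}

\begin{proof}
On $\Sigma_\rho$ the derivative in $x_a$ is $L_a'/t'$, and $t'\sim T+M$ on the support of $u$. Apply $\sup|g|\le\|\partial_1\partial_2g\|_{L^1}$ to $g=|v|^2$ or to $g=t'e(\psi)$. In the second case, the nonnegative form $\phi^*(t'-\alpha\cdot x)\psi$ obeys the Leibniz rule for $L_a'$, and we use the Cauchy--Schwarz inequality for this form.
\end{proof}

We write
\[
\T=\T(v,\psi,\phi)=\int_{\R^{1+2}}v\,\phi^*\beta\psi\dd x\dd t.
\]
Throughout, $(u_\star,u',u'')$ is a permutation of $(v,\psi,\phi)$, and $u_\star$ is called the \emph{distinguished} factor.

\begin{lemma}\label{le:hyp}
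Let $M\le T$ and let $u_\star$ be supported in $\K_{T,M}$. Suppose that $E_\rho(u')$, $E_\rho(u'')$ and $E_\rho(L'^Iu_\star)$, $|I|\le2$, are at most $B$ for all $\rho$. Then for $0<\epsilon\le1$,
\[
|\T|\lesssim B^3\epsilon+\frac{B^2}{(\epsilon T)^{1/2}}\min\Big\{\|u'\|_{L^2_{t,x}},\ \|u''\|_{L^2_{t,x}},\ \sum_{|I|\le2}\|L'^Iu_\star\|_{L^2(\rho\ge\epsilon T)}\Big\}.
\]
\end{lemma}

\begin{proof}
The matrix $\beta$ exchanges the two eigenspaces of $\alpha\cdot x$. Therefore
\[
(\rho/t')|\phi^*\beta\psi|\le e(\phi)^{\frac12}e(\psi)^{\frac12}.
\]
Since $\dd x\dd t=(\rho/t')\dd x\dd\rho$, Lemma \ref{le:sob} yields
\[
|\T|\lesssim T^{-1}\sum_{|I|\le2}\int_0^{4T}E_\rho(L'^Iu_\star)E_\rho(u')E_\rho(u'')\dd\rho.
\]
The range $\rho\le\epsilon T$ contributes $O(B^3\epsilon)$. On the rest, use the Cauchy--Schwarz inequality and $\int_{\epsilon T}^{4T}E_\rho(u)^2\dd\rho\lesssim\epsilon^{-1}\|u\|^2_{L^2(\rho\ge\epsilon T)}$.
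\end{proof}

\subsection{A convolution estimate on mass shells}

Let $|a_0-1|,|a_1|,|a_2|\le\frac1{10}$. For nonnegative functions $G_j$ on the shells $\{k^2=a_j\}$, set
\[
\I(G_0,G_1,G_2)=\int\prod_{j=0}^2G_j(k_j)\,\delta(k_j^2-a_j)\dd k_1\dd k_2,\qquad k_0=-k_1-k_2.
\]
The norms $\|G_j\|_p$ are taken for the invariant measure $\delta(k^2-a_j)\dd k$.

\begin{lemma}\label{le:shell}
Suppose that on the support of each $G_j$ the sign of $\tau$ is fixed and $|\xi|\lesssim|\tau|\sim\lambda_j$. Regard $G_j$ as a function of $\xi$. Then, for every permutation $(j,i,l)$ of $(0,1,2)$,
\[
\I\lesssim\|G_j\|_2^{\frac34}\,\|\lambda_j\nabla G_j\|_2^{\frac14}\,\|G_i\|_2\|G_l\|_2.
\]
\end{lemma}

\begin{proof}
Define $p\times q$ by $(p\times q)\circ w=\det(p,q,w)$. On the support of the integral, the number $\Delta=(k_i\times k_l)^2=a_ia_l-(k_i\circ k_l)^2$ does not depend on the pair $(i,l)$, and $|\Delta|\ge\frac1{10}$.

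Fix one of the three vectors and call it $q$. A second one then ranges over a conic $\mathcal C_q=\{k^2=a,\ k\circ q=\mathrm{const}\}$. This conic contains no line, because $\Delta\ne0$. The two remaining delta functions induce on it the measure
\begin{equation}\label{leray}
\dd\mathfrak m_q=\frac{\dd s}{4|q\times k|}\lesssim\dd s,
\end{equation}
where $\dd s$ is Euclidean arclength. Thus $4\dd\mathfrak m_q$ is the time element of the flow $\dot k=q\times k$.

\textbf{Step 1.} An $L^3$ estimate. Fix $k\in\mathcal C_q$ and let $J(k,k')=\det(q,k,k')$. Along the flow in $k'$ we have $\dot J=(q\times k)\circ(q\times k')$. Since $(q\times k)\times(q\times k')=\pm Jq$, it follows that $\dot J^2=\Delta^2-q^2J^2$. The function $J$ takes each value at most twice on $\mathcal C_q$, so
\[
\mathfrak m_q\{k':|J(k,k')|\le\epsilon\}\lesssim\int_{|y|\le\epsilon,\ q^2y^2<\Delta^2}\frac{\dd y}{(\Delta^2-q^2y^2)^{1/2}}\lesssim\epsilon.
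\]
Split $\mathcal C_q$ at $|J|=\epsilon$ and use H\"older's inequality. With $g=G^{3/2}$,
\[
\int G\dd\mathfrak m_q\lesssim\epsilon^{\frac13}\Big(\int g\dd\mathfrak m_q\Big)^{\frac23}+\epsilon^{-\frac13}\Big(\int g\,|J(k,\cdot)|\dd\mathfrak m_q\Big)^{\frac23}.
\]
We optimize in $\epsilon$ and average in $k$ against $g\dd\mathfrak m_q$. This gives
\[
\Big(\int G\dd\mathfrak m_q\Big)^3\lesssim\iint g(k)g(k')|J(k,k')|\dd\mathfrak m_q(k)\dd\mathfrak m_q(k').
\]
Now integrate over the shell of $q$. For fixed $k,k'$, the map $q\mapsto(q^2,q\circ k,q\circ k')$ has Jacobian $2|J|$, and each value has at most two regular preimages. The integral of the right side is therefore $O(\|G\|_{3/2}^3)$. By duality,
\[
\I(G,H,1)\lesssim\|G\|_{3/2}\|H\|_{3/2},
\]
and the same holds with the constant function in any position. We write
\[
G_jG_iG_l=(G_j^2G_i^{4/3})^{\frac14}(G_j^2G_l^{4/3})^{\frac14}(G_i^{4/3}G_l^{4/3})^{\frac12}
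\]
and apply H\"older's inequality, to obtain
\begin{equation}\label{L3}
\I\lesssim\|G_j\|_3\|G_i\|_2\|G_l\|_2.
\end{equation}

\textbf{Step 2.} A trace estimate. By Schur's test, $\I\le\|G_i\|_2\|G_l\|_2\sup_q\int G_j\dd\mathfrak m_q$, where $q$ stands for $k_i$ or $k_l$. On the support of $G_j$, arclength on $\mathcal C_q$ is comparable to arclength on its projection to the $\xi$-plane. This projection meets every line at most twice. By \eqref{leray} and the fundamental theorem of calculus in each coordinate,
\begin{equation}\label{trace}
\I\lesssim\|\nabla G_j\|_{L^1(\mathrm d\xi)}\|G_i\|_2\|G_l\|_2.
\end{equation}

\textbf{Step 3.} Conclusion. Write $G_j=\min(G_j,h)+(G_j-h)_+$ with $h>0$. The invariant measure is comparable to $\dd\xi/\lambda_j$, so
\[
\|\min(G_j,h)\|_3\le h^{\frac13}\|G_j\|_2^{\frac23},\qquad
\|\nabla(G_j-h)_+\|_{L^1(\mathrm d\xi)}\lesssim h^{-1}\|G_j\|_2\|\lambda_j\nabla G_j\|_2.
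\]
Apply \eqref{L3} to the first part and \eqref{trace} to the second, and optimize in $h$.
\end{proof}

\section{The trilinear estimate}\label{Se:tri}

\begin{proposition}\label{pro:tri}
Let $\frac14<\sigma_0<\frac12$. There exist $c>0$ and $b\in(\frac12,1)$ such that, for all $T,M\ge1$ and every $u_\star$ supported in $\K_{T,M}$,
\[
|\T|\lesssim M^{\sigma_0}T^{-2c}\Big(\sum_{|I|\le6}\|\Gamma_M^Iu_\star\|_{X_T^b}\Big)\|u'\|_{X_T^{1-b}}\|u''\|_{X_T^{1-b}}.
\]
\end{proposition}

We derive this from three frequency-localized bounds. Assume that $u_\star$ is supported in $\K_{T,M}$ and that
\begin{equation}\label{norm}
\sum_{|I|\le6}\|\Gamma_M^Iu_\star\|_{X_T^b}\le1,\qquad\|u'\|_{X_T^b}\le1,\qquad\|u''\|_{X_T^b}\le1.
\end{equation}
Assume also that $\widehat{u'}$ and $\widehat{u''}$ are supported in $\jb k\lesssim N$, and that one of them is supported in $\jb k\sim N$.

\begin{lemma}\label{le:three}
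There are absolute constants $C$ and $\theta\in(0,1)$ such that, for every $b\in(\frac12,1)$,
\begin{align}
|\T|&\lesssim_bM^{\frac14}\log^C(2TN),\label{one}\\
|\T|&\lesssim_bM^{\frac12}N^{-\frac18}\log^C(2TN),\label{two}\\
|\T|&\lesssim_bT^{-\theta}\qquad\text{if }M,N\le T^\theta.\label{three}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pro:tri}]
Use \eqref{one} if $M\ge(TN)^{\theta/20}$. If $M<(TN)^{\theta/20}$, use \eqref{two} when $N\ge T^\theta$ and \eqref{three} otherwise. In all cases $|\T|\lesssim_bM^{\sigma_0}(TN)^{-3c}$, where $c>0$ depends only on $\sigma_0$.

Now decompose general $u',u''$ dyadically in $\jb k$. The modulations of the pieces are $O(N)$, so replacing $X_T^b$ by $X_T^{1-b}$ in both costs $(TN)^{4b-2}$. Choose $b$ with $4b-2\le c$ and sum.
\end{proof}

\subsection{Proof of \eqref{one} and \eqref{two}}

We index $v,\psi,\phi^*$ by $0,1,2$. Only frequencies with $k_0+k_1+k_2=0$ contribute, so all of them are $O(N)$. By Bernstein's inequality, spinor frequencies $|\xi|\le(TN)^{-2}$ contribute $O(T^{-1}N^{-2})$, and we discard them.

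Split $v$ according to the sign of $\tau$, and split the spinors by the projections $\Pi$. Each part has a signed energy and a velocity,
\[
\omega_0=\pm\jb{\xi_0},\qquad\omega_1=\pm|\xi_1|,\qquad\omega_2=\pm|\xi_2|,\qquad n_j=\xi_j/\omega_j=\nabla\omega_j.
\]
Split further into dyadic sets $A_j$ on which $|\omega_j|\sim\lambda_j$ and $|\tau_j-\omega_j|\sim D_j\ge1/T$. The lowest set contains all modulations below $1/T$. There are $O(\log^6(2TN))$ triples of pieces.

Since $\beta\Pi(n)=\Pi(-n)\beta$, we have $\|\Pi(n_2)\beta\Pi(n_1)\|=\frac12|n_1-n_2|$. This is the null structure of \cite{DFS}. Each triple therefore contributes at most a constant times
\[
J=\int_{k_0+k_1+k_2=0}m\,F_0F_1F_2,\qquad m=|n_1-n_2|,
\]
where $F_j$ is the modulus of the Fourier transform of the $j$-th piece, and
\[
\|F_0\|_{L^2}\lesssim(\lambda_0D_0)^{-\frac12},\qquad\|F_j\|_{L^2}\lesssim D_j^{-\frac12}\quad(j=1,2).
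\]
Set $\lambda=\min\lambda_j$, $\Lambda=\max\lambda_j$, $D=\max D_j$ and $\Phi=\omega_0+\omega_1+\omega_2$. Then $|\Phi|\lesssim D$, and $\sum\omega_jn_j=0$ gives
\begin{equation}\label{alg}
1-\omega_1\omega_2m^2=\Phi(2\omega_0-\Phi),\qquad\lambda_2m\lesssim\lambda_0|n_0-n_1|+D.
\end{equation}
The second relation also holds with the indices $1,2$ exchanged. Note that $|n_0-n_j|\gtrsim\lambda_0^{-2}$ for $j=1,2$.

We call the triple \emph{resonant} if $D\le c_0/\lambda_0$, for a small absolute constant $c_0$. In that case \eqref{alg} shows that $\omega_1\omega_2m^2\sim1$. Consequently
\begin{equation}\label{res}
m\sim(\lambda_1\lambda_2)^{-\frac12},\qquad\lambda_0\sim\Lambda,\qquad\lambda_j\gtrsim\Lambda^{-1}\gg D.
\end{equation}

\begin{lemma}\label{le:dyadic}
The following estimates hold.
\begin{enumerate}
\item We have $J\lesssim D^{-1/2}(\lambda_0\lambda)^{1/2}$. For a non-resonant triple, $J\lesssim\lambda_0\Lambda^{-1/2}$.
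\item For a resonant triple, $J\lesssim M^{1/4}$.
\item For every triple, $J\lesssim(M/\Lambda)^{1/2}\log(2TN)$.
\end{enumerate}
\end{lemma}

The lemma implies \eqref{one}, since for a non-resonant triple we may take the geometric mean of (i) and (iii). It implies \eqref{two} by (iii) when $\Lambda\ge N^{1/4}$. When $\Lambda<N^{1/4}$ and $N$ is large, we have $D\sim N$, and (i) gives $J\lesssim N^{-1/4}$.

\begin{proof}[Proof of Lemma \ref{le:dyadic}]
Proof of (i). Let $D=D_p$, and let $i,l$ be the other two indices. For fixed $\xi_p$ we may assume that $\xi_i$ lies in a square of side $O(\lambda)$. This is automatic unless $\lambda=\lambda_p$, and in that case it follows by orthogonality. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
J^2\lesssim\frac1{\lambda_0D}\sup_{\xi_p,\mu}\int m^2\,\delta(\omega_i+\omega_l-\mu)\dd\xi_i
\lesssim\frac{\lambda}{\lambda_0D}\sup\frac{m^2}{|n_i-n_l|}.
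\end{equation}
Here $\xi_l=-\xi_p-\xi_i$, and we only consider points where $|\omega_j|\sim\lambda_j$ and $|\Phi|\lesssim D$. The last step is the coarea formula: the gradient of $\omega_i+\omega_l$ is $n_i-n_l$, and its level curves lie on conics, so they have length $O(\lambda)$ in the square.

The last supremum in \eqref{CS} is $O(1)$ if $p=0$, and it is $O(\lambda_0^2)$ in general. This proves the first bound. For a non-resonant triple, $\lambda_0\lesssim D\lambda_0^2$. By \eqref{alg}, the supremum is then $O(D\lambda_0^2/\lambda_*)$, where $\lambda_*=\lambda_p$ if $p\ne0$ and $\lambda_*=\lambda_1$ if $p=0$. Hence $J^2\lesssim\lambda_0\lambda/\lambda_*$. This is $O(\lambda_0^2/\Lambda)$, because either $\lambda_0\sim\Lambda$ or $\lambda_1\sim\lambda_2\sim\Lambda$.

Proof of (ii). By \eqref{res}, on $A_j$ we have $|\tau_j|\sim\lambda_j$, and $k_j^2$ is within $O(c_0)$ of $1$ or $0$. We bound $F_j$ by the modulus of the full Fourier transform of the $j$-th field, multiplied by a smooth cut-off in $\xi$ to $|\omega_j|\sim\lambda_j$. Let $G_{j,a}$ be the restriction of this function to the relevant half of the shell $k^2=a$. Then
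\[
J\lesssim(\lambda_1\lambda_2)^{-\frac12}\int\I(G_{0,a_0},G_{1,a_1},G_{2,a_2})\dd a_0\dd a_1\dd a_2,
\]
where $|a_0-1|\lesssim\lambda_0D_0$ and $|a_j|\lesssim\lambda_jD_j$ for $j=1,2$. The modulation on these shells is at least a constant times $|a_0-1|/\lambda_0$ or $|a_j|/\lambda_j$. Since $b>\frac12$, the Cauchy--Schwarz inequality in $a$ gives
\begin{equation}\label{L1a}
\int\|G_{0,a}\|_2\dd a\lesssim1,\qquad\int\|G_{j,a}\|_2\dd a\lesssim\lambda_j^{\frac12}\quad(j=1,2).
\end{equation}
On the Fourier side, a boost is tangent to the shells and acts on them as $\pm\tau\nabla_\xi$, up to a constant matrix. For the distinguished factor, $\lambda_j\nabla G_{j,a}$ therefore obeys \eqref{L1a} with an extra factor $M$. Lemma \ref{le:shell} and H\"older's inequality in $a$ finish the proof.

Proof of (iii). The proofs of (i) and (ii) use at most one vector field, so they also apply to $M^{-1/2}\partial u_\star$. Thus, if $\jb k\gtrsim\varrho$ on the distinguished piece, both bounds improve by the factor $\min(1,M^{1/2}/\varrho)$. This proves (iii) if $\Lambda\lesssim1$, if $u_\star=v$, or if the distinguished piece has $\lambda_j\sim\Lambda$. By symmetry, it remains to treat
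\[
u_\star=\psi,\qquad\lambda_1\ll\Lambda\sim\lambda_0\sim\lambda_2,\qquad\Lambda\gg1.
\]

\emph{Case I: $\omega_0\omega_2>0$.} Here $D\gtrsim\Lambda$. If $p=0$, then \eqref{CS} gives $J\lesssim\Lambda^{-1/2}$. If $p=1$, then $|k_1|\gtrsim\Lambda$, and the improved form of (i) gives $J\lesssim\lambda_1^{1/2}M^{1/2}/\Lambda$.

If $p=2$, we claim that the integral in \eqref{CS} is $O(\lambda_1\Lambda)$. On the set $|n_0-n_1|\ge1/\Lambda$ this follows from the coarea formula. On the complement, $|\xi_1\wedge\xi_2|=|\xi_1\wedge\xi_0|\lesssim\lambda_1$, so $\xi_1$ lies in sectors of total aperture $O(1/\Lambda)$. The radial derivative of $\omega_1+\omega_0$ has a fixed sign and size $1-n_0\cdot n_1\gtrsim\Lambda^{-2}$. Polar coordinates prove the claim. Therefore
\[
J\lesssim(\lambda_1/\Lambda)^{\frac12}\min(1,M^{\frac12}/\lambda_1)\le(M/\Lambda)^{\frac12}.
\]

\emph{Case II: $\omega_0\omega_2<0$.} By Schur's test, $J\lesssim\|F_0\|_{L^2}\|F_2\|_{L^2}(S_0S_2)^{1/2}$, where
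\[
S_i=\sup_{k_l\in A_l}\int m\,F_1(k_1)\mathbf 1_{A_i}(-k_1-k_l)\dd k_1,\qquad\{i,l\}=\{0,2\}.
\]
It suffices to show that $S_i\lesssim D_iM^{1/2}\log(2TN)$.

Let $n_*=n_l/|n_l|$. We use the polar coordinates $y=|\xi_1|\sim\lambda_1$ and $\vartheta$, the angle from $n_*$ to $n_1$. In the present case $n_0$ and $n_2$ are close to $n_*$. Since $|n_2\wedge n_0|\lesssim|\xi_1\wedge\xi_l|/\Lambda^2$, we have $m\lesssim|\vartheta|$. The function $\varphi=\omega_1+\omega_i$ of $\xi_1$ satisfies
\[
|\partial_\vartheta\varphi|\sim y|\sin\vartheta|,\qquad|\partial_y\varphi|=1-n_1\cdot n_i\ge\tfrac12\quad\text{for }|\vartheta|\ge\tfrac\pi2.
\]
For $\mu\in\R$ put $h(y)=D_i^{-1}\int m\,\mathbf 1_{\{|\varphi-\mu|\lesssim D_i\}}\dd\vartheta$. We divide the range of $\vartheta$ as follows.
\begin{itemize}
\item The range $|\vartheta|\le\pi/2$ contributes $O(1/y)$ to $h$.
\item The range $|\vartheta|>\pi/2$, $|\sin\vartheta|\sim\kappa$, contributes a function of size $O(1/(y\kappa))$ whose integral in $y$ is $O(\kappa)$.
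\item The range $|\vartheta|>\pi/2$, $|\sin\vartheta|\le(TN)^{-1}$, contributes a function of size $O(1/N)$ whose integral in $y$ is $O(1)$.
\end{itemize}
Each of these functions has norm $O(1)$ in $L^2(y\dd y)$. Summing over dyadic $\kappa$, we get $\|h\|_{L^2(y\dd y)}\lesssim\log(2TN)$.

Let $f_{\mu_1}(\xi_1)=F_1(\omega_1+\mu_1,\xi_1)$. We obtain
\[
S_i\lesssim D_i\log(2TN)\int_{|\mu_1|\lesssim D_1}\big\|\sup_\vartheta f_{\mu_1}\big\|_{L^2(y\dd y)}\dd\mu_1.
\]
The operator $\Omega$ commutes with the projections $\Pi$ and with the cut-off to $A_1$. By the Sobolev inequality on the circle, the last integral is at most a constant times
\[
D_1^{\frac12}\|F_1\|_{L^2}^{\frac12}\big(\|F_1\|_{L^2}+\|\partial_\vartheta F_1\|_{L^2}\big)^{\frac12}\lesssim M^{\frac12}.\qedhere
\]
\end{proof}

\subsection{Proof of \eqref{three}}

Let $0<\theta\ll\theta_1\ll1$ and $M,N\le T^\theta$. In this subsection $C$ denotes absolute constants, which do not depend on $\theta$, $\theta_1$ or $b$.

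\textbf{Step 1.} Reduction to free waves. By \eqref{flux}, Lemma \ref{le:hyp} applies with $B\lesssim T^{C\theta}$. If $u'$ or $u''$ has modulation at least $T^{-1+\theta_1}$, then (F3) and the choice $\epsilon=T^{-\theta_1/3}$ give
\[
|\T|\lesssim T^{C\theta-\theta_1/3}.
\]
For the remaining part we use (F1). We may assume that $u',u''$ are free half-waves of norm one and frequency $O(N)$, provided that we replace $u_\star$ by $w=e^{it\mu}u_\star$ with $|\mu|\lesssim T^{-1+\theta_1}$. By (F2),
\begin{equation}\label{wb}
\sum_{|I|\le6}\|\Gamma^Iw\|_{X_T^b}\lesssim T^{C\theta_1}.
\end{equation}
We shall prove that $|\T|\lesssim T^{C\theta_1-1/7}$. Then \eqref{three} follows by choosing first $\theta_1$ and then $\theta$.

We use the following observation twice. If a convolution with a kernel $g\in L^1(\R^3)$ is applied to the product of $u'$ and $u''$, the result is a superposition, of total mass $\|g\|_{L^1}$, of products of free waves with the same norms.

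\textbf{Step 2.} The distinguished factor is a spinor. Say $w$ is the factor with index $1$. The relations $k_0^2=1$ and $k_2^2=0$ give $1=k_1^2+2k_1\circ k_2$. Hence the product $v\phi^*$ has Fourier support in $N^{-1}\lesssim|k|\lesssim N$. It equals $\sum_\mu\partial_\mu(g_\mu*(v\phi^*))$ with $\|g_\mu\|_{L^1}\lesssim N^C$. Integrating by parts, we may replace $w$ by $\partial w$ at the cost of a factor $N^C$.

For any spinor $u$, we express $\nabla$ through $L'$ and $\pt$ in the definition of $\D$. This gives
\[
(1-\alpha\cdot x/t')\pt u=\D u+O\big(t'^{-1}(|L'u|+|u|)\big).
\]
On the part of $\K_{T,M}$ where $\rho\ge\epsilon T$, it follows that
\[
|\partial u|\lesssim\epsilon^{-2}\big(|\D u|+T^{-1}|L'u|+T^{-1}|u|\big).
\]
By (F3) and \eqref{wb}, we get $\|L'^I\partial w\|_{L^2(\rho\ge\epsilon T)}\lesssim\epsilon^{-2}T^{C\theta_1}$ for $|I|\le2$. Lemma \ref{le:hyp} yields $|\T|\lesssim T^{C\theta_1}(\epsilon+\epsilon^{-5/2}T^{-1/2})$. Take $\epsilon=T^{-1/7}$.

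\textbf{Step 3.} The distinguished factor is the scalar: off the shell. Let $\zeta\in C_c^\infty(\frac12,\frac32)$ be equal to $1$ near $1$. On $|k|\lesssim N$ we can write $1-\zeta(k^2)=(1-k^2)\widehat g(k)$ with $\|g\|_{L^1}\lesssim N^C$. For this part of $\phi^*\beta\psi$, we may therefore replace $w$ by $(1-\Box)w$. By (F3), $\|L'^I(1-\Box)w\|_{L^2_{t,x}}\lesssim T^{C\theta_1}$ for $|I|\le2$. Lemma \ref{le:hyp} gives the bound $T^{C\theta_1-1/3}$.

\textbf{Step 4.} The distinguished factor is the scalar: near the shell. Let $k=k_1+k_2$, so that $k^2=\omega_1\omega_2m^2$. On the support of $\zeta(k^2)$, the two energies have the same sign, which is also the sign of $\tau$. Write $\xi_j=e^{\varrho_j}(\cos\vartheta_j,\sin\vartheta_j)$. Then
\[
y:=\log k^2=\varrho_1+\varrho_2+g(\vartheta_1-\vartheta_2),\qquad g(\vartheta)=\log\big(4\sin^2\tfrac\vartheta2\big),\qquad|g''|\ge\tfrac12.
\]
Let $H(y,\xi)$ be the function $\zeta(k^2)\widehat w(-k)$ in the coordinates $(y,\xi)$, smoothly cut off to $|\xi|\lesssim N$. The remaining part of $\T$ is a finite sum of terms
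\[
\iint H(y,\xi_1+\xi_2)f_1(\xi_1)f_2(\xi_2)\dd\xi_1\dd\xi_2,\qquad\|f_j\|_{L^2}\lesssim1,
\]
with $f_j$ supported in $|\xi|\lesssim N$.

Write $H(y,\xi)=\int H^z(y)e^{iz\cdot\xi}\dd z$, and absorb $e^{iz\cdot\xi_j}$ into $f_j$. For fixed $z$, after the reflection $\varrho_2\to-\varrho_2$, the kernel $H^z(y)$ is a convolution kernel on $\R\times S^1$. Its multiplier at the frequency $(\eta,n)$ is
\[
\widehat{H^z}(\eta)\int_0^{2\pi}e^{i\eta g(\vartheta)-in\vartheta}\dd\vartheta=O\big(\jb\eta^{-\frac12}|\widehat{H^z}(\eta)|\big),
\]
by van der Corput's lemma. The change of variables costs $N^2$, so the term is bounded by
\begin{equation}\label{vdc}
N^2\int\sup_\eta\jb\eta^{-\frac12}|\widehat{H^z}(\eta)|\dd z.
\end{equation}
At fixed $y$, the derivative $\tau\nabla_\xi$ is a boost. As in \eqref{L1a}, the bound \eqref{wb} gives
\begin{equation}\label{HL1}
\iint|H^z(y)|\dd y\dd z\lesssim\int\|H(y,\cdot)\|_{H^2_\xi}\dd y\lesssim T^{C\theta_1}.
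\end{equation}
Finally, we use the time localization. The function $\widetilde w=(T/t)w$ also satisfies \eqref{wb}, and $\widehat w=-iT^{-1}\partial_\tau\widehat{\widetilde w}$. At fixed $\xi$ we have $\partial_\tau=2\tau e^{-y}\partial_y$. Hence $H=T^{-1}(\partial_yH_1+H_2)$, where $H_1$ and $H_2$ satisfy \eqref{HL1}. Use this representation for $|\eta|\le T$, and use \eqref{HL1} directly for $|\eta|>T$. It follows that \eqref{vdc} is $O(T^{C\theta_1-1/2})$. This proves \eqref{three} and Lemma \ref{le:three}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{Se:main}

We treat the two parts together. Let $\nu=0$ in part (i) and $\nu=3$ in part (ii). We abbreviate $(\psi,v)$ to $U$ when there is no risk of confusion.

\subsection{Decomposition into levels}

Take a smooth partition of unity $\zeta_R(x)$, with $R\ge1$ dyadic. Here $\zeta_R$ is supported in $r\le2R$, and also in $r\ge R/2$ if $R\ge2$. Take a Littlewood--Paley decomposition $1=\sum_{N\ge1}Q_N$ whose kernels are real, smooth and supported in the unit ball. For $N\ge2$ we require them to have more than $s$ vanishing moments. Set
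\[
d_{R,N}=Q_N(\zeta_RU_0),\qquad M=16\max(RN,N^2),
\]
and call $M$ the \emph{level} of $d_{R,N}$. Its size is
\[
|d_{R,N}|=\sum_{|I|\le12+\nu}N^{\nu-|I|}\|\partial_x^Id_{R,N}\|_{\X^0}.
\]

In part (i),
\[
|d_{R,N}|\lesssim K\min(N^{-s},R^{-\sigma}N^{-\frac14})\lesssim KM^{-\sigma_2},\qquad\sigma_2=\min\big(\tfrac s2,\tfrac\sigma2+\tfrac18\big)>\tfrac14.
\]
We choose $\frac14<\sigma_0<\sigma_1<\min(\sigma_2,\frac12)$. In part (ii), $|d_{R,N}|\lesssim KN^{3-s}R^{-1}$, and we choose $\sigma_0=\frac13$, $\sigma_1=1$. Let $b,c$ be given by Proposition \ref{pro:tri}, with $c$ decreased so that $\sigma_0+2c\le\sigma_1$. In both parts,
\begin{equation}\label{data}
\sum_{R,N}M^{\sigma_1}R^{-c}|d_{R,N}|\lesssim K.
\end{equation}
Let $\delta$ be the same sum for the spinor part of the data. Each of its terms is at most $C_{R,N}\|\psi_0\|_{L^2}$. By dominated convergence, $\delta$ is as small as we wish if $\varepsilon_0$ is small, depending on $s,\sigma,K$. In part (ii) we also have $\delta\lesssim\|\jb x\psi_0\|_{H^s}$.

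Let $U^M$ be the solution of \eqref{DKG} whose data are the sum of all $d_{R,N}$ of level at most $M$. It is smooth, global and supported in $r\le t+M$. By well-posedness, $U^M\to U$ in $\X^0$, locally uniformly in time. Let $W_M$ be the difference $U^M-U^{M/2}$ minus the free solution with the same data. Then
\[
U=\sum_{R,N}S(t)d_{R,N}+\sum_MW_M.
\]
We call the terms of these sums \emph{components}. We assign to $W_M$ the level $M$ and the radius $R=1$, and to $S(t)d_{R,N}$ the level and radius of its data. Every component is supported in
\begin{equation}\label{supp}
R/2-1-t\le r\le M+t,
\end{equation}
and we give it the weight $\varpi=M^{\sigma_1}R^{-c}$.

The component $W_M$ has zero data. Its source $F_M(W)$ is the sum of the quadratic terms $\mathcal Q(u,u')$ of \eqref{DKG} formed from two components whose higher level is $M$. Suppose that $u$ has parameters $(M,R,\varpi)$ and that $u'$ has parameters $(M',R',\varpi')$, with $M'\le M$. By \eqref{supp}, their product vanishes for $t\le2T$ unless $R\lesssim M'T$. In that case, since $R'\le M'$,
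\begin{equation}\label{weights}
M^{\sigma_1}M'^{\sigma_0}\lesssim T^c\varpi\varpi'.
\end{equation}

\subsection{Estimates on a bounded time interval}

We use the letters
\[
Z_M=\{M^{-\frac12}\partial_\mu,\ M^{-1}x_a\partial_\mu\}.
\]
A word in $Z_M$ or $\Gamma_M$ is called \emph{admissible} if it has at most $12$ such letters and at most $\nu$ further letters $\partial_\mu$. Summing over admissible words, set
\[
\E_M[u](t)=\sum_I\|Z_M^Iu(t)\|_0,\qquad\F_M[F](t)=\sum_I\|Z_M^IF(t)\|_*.
\]

\begin{lemma}\label{le:local}
Let $T_1\ge4$. If $\delta$ is small, depending on $K$ and $T_1$, then for $0\le t\le2T_1$
\[
\sum_MM^{\sigma_1}\big(\E_M[W_M](t)+\F_M[F_M(W)](t)\big)\le C(K,T_1)\delta.
\]
\end{lemma}

\begin{proof}
We have $[x_a\partial_\mu,\D]=-\alpha^a\partial_\mu$ and $[x_a\partial_\mu,\Box]=-2\partial_a\partial_\mu$. For a solution $u$ of either linear equation with source $F$, the energy inequality therefore gives
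\begin{equation}\label{energy}
\E_M[u](t)\lesssim\E_M[u](0)+\int_0^t\big(\E_M[u]+\F_M[F]\big)\dd t'.
\end{equation}
The coefficients of the letters $Z_M$ are $O(1/N)$ on the support of $d_{R,N}$. Hence $\E_M[S(t)d_{R,N}]\le C(T_1)|d_{R,N}|$, and likewise for the spinor part alone.

By the Sobolev and Gagliardo--Nirenberg inequalities,
\begin{gather*}
\|v\psi\|_{L^2}\lesssim\min\big\{\|v\|_{H^{1/2}}\|\psi\|_{H^{1/2}},\ \|v\|_{H^{1/2}}^{1/2}\|v\|_{H^{3/2}}^{1/2}\|\psi\|_{L^2}\big\},\\
\|\phi^*\beta\psi\|_{H^{-1/2}}\lesssim\|\phi\|_{H^{1/2}}\|\psi\|_{L^2}.
\end{gather*}
Thus a product costs half a spatial derivative, which we may place on either factor. Apply a word $Z_M^I$ to $\mathcal Q(u,u')$, where $M'\le M$ as above. If at most six letters of $Z_M$ fall on $u'$, we place the half derivative on $u'$, at the cost $M'^{1/4}$. Otherwise we place it on $u$, at the cost $M^{1/4}$. In this second case we also gain $(M'/M)^{1/2}$ by rewriting the letters on $u'$ as letters of $Z_{M'}$. Therefore
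\[
\F_M[\mathcal Q(u,u')]\lesssim M'^{\frac14}\E_M[u]\,\E_{M'}[u'].
\]

Let $\E$ and $\F$ be the two weighted sums in the statement, truncated to $M\le M_*$. Every quadratic term contains a spinor. So \eqref{data} and \eqref{weights} give
\begin{equation}\label{FE}
\F\le C(K,T_1)(1+\E)(\delta+\E).
\end{equation}
The same bound holds for the sums $\E^{(q)},\F^{(q)}$ over words with at most $q$ time derivatives.

At $t=0$ we have $\E^{(0)}=0$, since $W_M$ has zero data. The equations express the time derivatives of $W_M$ at $t=0$ through derivatives of $F_M$ of lower order. The coefficients $M^{-1}x_a$ left over are bounded on the support. Hence $\E^{(q)}(0)\lesssim\F^{(q-1)}(0)$, and induction on $q$ gives $\E(0)\le C\delta$. Now \eqref{energy}, \eqref{FE} and a continuity argument prove the bound, uniformly in $M_*$.
\end{proof}

\subsection{Global estimates}

Summing over admissible words, set
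\[
\|u\|_M=\sup_{T\ge1}\sum_I\|\chi_T\Gamma_M^Iu\|_{X_T^b}.
\]
On bounded time intervals, the letters $\Gamma_M$ are bounded combinations of the letters $Z_M$ and the identity. Lemma \ref{le:lin} therefore gives $\|S(t)d_{R,N}\|_M\lesssim|d_{R,N}|$.

\begin{proposition}\label{pro:global}
If $\delta$ is small, depending on $K$, then
\[
\sum_MM^{\sigma_1}\|W_M\|_M\le C(K)\delta.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} The bilinear estimate. Let $u,u'$ be fields satisfying \eqref{supp}, with levels $M'\le M$. We claim that, for dyadic $T\ge2$,
\begin{equation}\label{bil}
M^{\sigma_1}\sum_I\|\chi_T\Gamma_M^I\mathcal Q(u,u')\|_{X_T^*}\lesssim T^{-c}\,\varpi\varpi'\,\|u\|_M\|u'\|_{M'}.
\end{equation}
Expand by the Leibniz rule and pair with a test function in $X_T^{1-b}$. We attach $\chi_T$ to the distinguished factor and $\chi_{T/2}+\chi_T+\chi_{2T}$ to the other one. Commuting vector fields through $\chi_T$ produces smooth functions of $t/T$ times powers of $x/(MT)$, with $M$ the level of that factor. These are bounded multipliers by (F2), because $r\lesssim MT$ on the support.

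If at most six letters of $\Gamma_M$ fall on $u'$, take this factor as distinguished in Proposition \ref{pro:tri}. The cost is $M'^{\sigma_0}T^{-2c}$. Otherwise take the other factor as distinguished. The cost is then at most $M^{\sigma_0}(M'/M)^{1/2}T^{-2c}\le M'^{\sigma_0}T^{-2c}$. Now \eqref{weights} gives \eqref{bil}.

\textbf{Step 2.} A contraction. Let $T_1\ge4$ be dyadic. Let $\mathcal B$ be the complete metric space of sequences $V=(V_M)$ such that $V_M$ is supported in $r\le t+M$, $V_M=W_M$ for $t\le T_1$, and
\[
\|V\|:=\sum_MM^{\sigma_1}\|V_M\|_M\le1.
\]
Let $(\Theta V)_M$ solve the linear equations with source $F_M(V)$ and zero data. It has the required support and agrees with $W_M$ for $t\le T_1$.

For $V,V'\in\mathcal B$, the difference of the sources vanishes for $t\le T_1$. We commute with the vector fields and apply Lemma \ref{le:lin}, \eqref{data} and \eqref{bil}, to obtain
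\[
\|\Theta V-\Theta V'\|\le C(1+K)T_1^{-c}\|V-V'\|.
\]
Fix $T_1=T_1(K)$ so that the constant is at most $\frac12$.

\textbf{Step 3.} Conclusion. Let $\vartheta(t)$ be smooth, equal to $1$ for $t\le T_1$ and to $0$ for $t\ge2T_1$. Let $G_M$ solve the linear equations with source $\vartheta F_M(W)$ and zero data. Lemmas \ref{le:lin} and \ref{le:local} give $\|G\|\le C(K)\delta$, so $G\in\mathcal B$ for small $\delta$.

The source $F_M(G)-\vartheta F_M(W)$ of $\Theta G-G$ vanishes for $t\le T_1$. We estimate its first term by \eqref{bil}, recalling that each product contains a spinor, and its second term by Lemma \ref{le:local}. This gives $\|\Theta G-G\|\le C(K)\delta$. Hence $\Theta$ has a fixed point of norm at most $C(K)\delta$. Its finite partial sums, added to the corresponding free components, are classical solutions of \eqref{DKG} with the data of $U^M$. By uniqueness, the fixed point is $W$.
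\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{Se:end}

\textbf{Step 1.} Scattering. Let $P_N$, $N\ge1$, be the usual Littlewood--Paley projections in $x$, and set $a_N=\sup_T\|\chi_TP_NU\|_{X_T^b}$. By \eqref{data} and Proposition \ref{pro:global}, the sum of $M^{\sigma_0}\|u\|_M$ over all components $u$ is at most $C(K)$. In particular $a_N\lesssim N^{-2\sigma_0}$.

Sum Proposition \ref{pro:tri} over the components. We find that $\chi_T\psi$ or $\chi_Tv$ can be taken as the distinguished factor, at the cost $C(K)T^{-2c}$. The same holds after applying $P_{<N}$ to this factor. Indeed, $P_{<N}$ is an average of translations, and the norms of the other two factors are translation invariant. Let $F$ be the nonlinearity of \eqref{DKG}. From
\[
P_N(uu')=P_N(P_{\ge N/8}u\cdot u')+P_N(P_{<N/8}u\cdot P_{\ge N/8}u'),
\]
we deduce that for $T\ge2$
\begin{equation}\label{tame}
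\|\chi_TP_NF\|_{X_T^*}\le C(K)T^{-2c}(Aa)_N,\qquad(Aa)_N=\sum_{N'\ge N/8}a_{N'}.
\end{equation}
For any large $T_2$, Lemma \ref{le:lin} gives
\[
a_N\le b_N+C(K)T_2^{-2c}(Aa)_N,
\]
where $b_N$ is the contribution of the data and of the source on $[0,2T_2]$. Since $U$ is continuous in $\X^s$ and $s>\frac12$, the source $F$ is continuous in $H^s\times H^{s-1/2}$. Hence $(N^sb_N)\in\ell^2$.

The positive operator $A$ is bounded on $\ell^2$ with either of the weights $N^{1/4}$ and $N^s$, and $a$ belongs to the first of these spaces. For $T_2$ large we iterate the inequality and get $(N^sa_N)\in\ell^2$. By \eqref{tame} and Lemma \ref{le:lin}, the wave generated by $\chi_TF$ is $O(T^{-2c})$ in $L^\infty_t\X^s$. These bounds are summable over dyadic $T$, so $S(-t)U(t)$ converges in $\X^s$. This proves (i).

\textbf{Step 2.} Pointwise decay. Let $\nu=3$, and let $u$ be a component of level $M$. Each $M^{-1}L_a'$ is a combination of a letter of $\Gamma_M$ and a derivative. By \eqref{flux} and Lemma \ref{le:sob}, applied to $\chi_Tu$,
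\[
e(u)^{\frac12}\lesssim M(t+M)^{-1}\|u\|_M\qquad\text{for }t\ge1.
\]
On the support of $u$ we have $t+M\gtrsim\jb{t+r}$ and $t'-r\gtrsim\jb{t-r}$. Also $e(\psi)\ge(1-r/t')|\psi|^2$. Hence the weighted expression on the left of \eqref{decay}, evaluated on $u$, is $O(M\|u\|_M)$ for $t\ge1$. For $t\le1$ it is $O(M\E_M[u])$, by the Sobolev embedding.

Summing over $u=W_M$, and using Proposition \ref{pro:global} and Lemma \ref{le:local}, we obtain \eqref{decay}. If $\jb x^\sigma U_0\in\X^s$ with $\sigma>1$, then $\sum M|d_{R,N}|<\infty$, and the same argument applies to the free solution. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{Se:sharp}

The theorem follows from a norm inflation statement with control of the supports.

\begin{proposition}\label{pro:infl}
Let $s,s',\sigma$ be as in Theorem \ref{thm:sharp}, and let $0<\kappa\ll1$. There exist arbitrarily large $R$, a smooth solution $U$ of \eqref{DKG}, a time $t_*\le R$ and a function $\varphi\in C_c^\infty(\R^2)$ with the following properties.
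\begin{enumerate}
\item The data are supported in $r\le R$, and $\varphi$ is supported in $r\le R-t_*$.
\item $\|U(0)\|_{\X^s}+R^\sigma\|U(0)\|_{\X^{s'}}\lesssim\kappa^s$.
\item $|\int v(t_*)\overline\varphi\dd x|\gtrsim\kappa^{-s}\|\varphi\|_{H^{-s-1/2}}>0$.
\end{enumerate}
The implied constants do not depend on $\kappa$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $\kappa_n\to0$ with $\sum\kappa_n^s\ll\varepsilon$, and choose $R_{n+1}\ge100R_n$. Translate the $n$-th data by $(4R_n,0)$, and let $U_0$ be their sum. The balls of radius $R_n$ about these points are disjoint. So $U_0$ is smooth, and by (ii) it satisfies the smallness condition.

By finite speed of propagation, the solution agrees with the $n$-th translated solution on the support of the $n$-th translated test function at the time $t_{*,n}$. Hence $\|v(t_{*,n})\|_{H^{s+1/2}}\gtrsim\kappa_n^{-s}$. Since $U$ is continuous in $\X^s$, we must have $t_{*,n}\to\infty$.
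\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:infl}]
Fix $\kappa$, and set $\kappa'=1/(4\kappa)$, $\omega=\kappa+\kappa'$ and $\eta=\kappa^{2s}$. We let a new parameter $\delta$ tend to zero. Constants in $O(\cdot)$ and $o(\cdot)$ may depend on $\kappa$, while those in $\lesssim$ do not. Put
\[
h=\log(1/\delta),\quad\ell=h\delta^{-1},\quad Y=h\delta^{-\frac12},\quad A=\delta(\ell Y)^{\frac12}=h\delta^{\frac14},\quad N=A^{-1/s}.
\]
Since $s\ge2$, we have $N\le\delta^{-1/8}$.

\textbf{Step 1.} An approximate solution. Write $\psi=pe_++qe_-$ with $e_\pm=2^{-1/2}(1,\pm1)$. The system becomes
\begin{gather*}
(\pt+\partial_1)p=-i\partial_2q+ivq,\qquad(\pt-\partial_1)q=i\partial_2p+ivp,\\
(1-\Box)v=2\operatorname{Re}(p\bar q).
\end{gather*}
Let $\phi_1=\kappa(t-x_1)$, $\phi_2=\kappa'(t+x_1)$ and $\phi_0=\phi_1+\phi_2$. Because $4\kappa\kappa'=1$, the function $e^{i\phi_0}$ solves the Klein-Gordon equation.

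Let $\zeta=\zeta_0(x_1/\ell,x_2/Y)$, where $\zeta_0\in C_c^\infty((-2,2)^2)$ takes values in $[0,1]$ and equals $1$ on $[-1,1]^2$. For each $x$, solve the pendulum equation in the slow time $\delta t$:
\[
\Theta'=W,\qquad2\omega W'=\zeta^2\sin\Theta\cos\Theta,\qquad\Theta(0)=\eta,\quad W(0)=0.
\]
The functions $a=\zeta\cos\Theta$, $b=\zeta\sin\Theta$ and $W$ are smooth in $(\delta t,\zeta)$ and vanish where $\zeta=0$. They satisfy
\[
a'=-Wb,\qquad b'=Wa,\qquad2\omega W'=ab.
\]
Where $\zeta=1$ we have $2\omega W^2=\sin^2\Theta-\sin^2\eta$. So $\Theta$ reaches $\pi/2$ at a finite slow time $\tau_*=\tau_*(\kappa)$, and at that time $W=W_*\sim\omega^{-1/2}$.

The main term $U_{\rm m}$ of the approximate solution is
\[
p=\delta ae^{-i\phi_1},\qquad q=\delta be^{i\phi_2},\qquad v=2\delta W\sin\phi_0.
\]
We add to $p$ and $q$, respectively, the correctors
\[
-\frac{\delta\,\partial_2b}{2\kappa'}e^{i\phi_2}+\frac{\delta^2Wb}{4i\kappa'}e^{i(\phi_0+\phi_2)},\qquad
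-\frac{\delta\,\partial_2a}{2\kappa}e^{-i\phi_1}+\frac{\delta^2Wa}{4i\kappa}e^{-i(\phi_0+\phi_1)}.
\]
These cancel the terms with one derivative $\partial_2$ and the non-resonant quadratic terms. For any fixed $j$, measure functions in the algebra with norm $\|\jb\xi^j\widehat f\|_{L^1}$. For $|t|\le2\tau_*/\delta$, the approximate solution is $O(\delta)$ in this norm. Its residual, together with all its time derivatives, is
\[
O\big(\delta(\ell^{-1}+Y^{-2}+\delta Y^{-1}+\delta^2)\big)=O(\delta^2/h).
\]

\textbf{Step 2.} The exact solution. Let $\widetilde U$ solve \eqref{DKG} with the same data at $t=0$ as the approximate solution. The free flow is bounded on the above algebra, when the scalar is written as $(v,\jb\nabla^{-1}\pt v)$. The norm $E(t)$ of the error therefore obeys
\[
E(t)=O\Big(\Big|\int_0^t(\delta E+E^2+\delta^2/h)\dd t'\Big|\Big).
\]
By Gronwall's inequality and continuity, $E(t)=O(|t|\delta^2/h)$ for $|t|\le2\tau_*/\delta$. Time derivatives of the error are recovered from the equations. Including the correctors, we get for every fixed $I$
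\begin{equation}\label{err}
\|\partial^I(\widetilde U-U_{\rm m})(t)\|_{L^\infty}=O\big(\delta/Y+(1+|t|)\delta^2/h\big).
\end{equation}

\textbf{Step 3.} A Lorentz boost. Let $w=(1-N^{-2})^{1/2}$, and introduce the coordinates $(t',x')$ by
\[
t=N(t'+wx_2'),\qquad x_1=x_1',\qquad x_2=N(x_2'+wt').
\]
The solution $U$ of the proposition is $\widetilde U$ in these coordinates. The scalar is unchanged, and the spinor is multiplied by a constant matrix of norm at most $(2N)^{1/2}$.

The slice $t'=0$ is the plane $t=wx_2$. The solution $\widetilde U$ is supported in $|x_2|\le2Y+|t|$ and $|x_1|\le2\ell+|t|$. On the slice this forces $|t|\le4N^2Y=o(1/\delta)$. Hence $U(0)$ is supported in $|x_1'|\le3\ell$, $|x_2'|\le4NY$. Each primed derivative costs at most $O(N)$. By \eqref{err}, the error on the slice is $O(N^2\delta^{3/2})$ before the boost. Its contribution to $\|U(0)\|_{\X^j}$, for $j\ge\frac12$, is therefore
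\[
O\big(N^{j+\frac12}N^2\delta^{\frac32}(\ell NY)^{\frac12}\big)=O\big(AN^jN^3\delta^{\frac12}\big)=o(AN^j).
\]
Here and below, fractional norms are obtained by interpolation between integer ones.

On the same slice, the main term is supported in $|x_1'|\le2\ell$, $|x_2'|\le2Y/N$, where $|\delta t|\le2\delta Y=o(1)$. Thus $|a|\le1$, $|b|\le2\eta$ and $W=o(1)$. The phases $\phi_1$ and $\phi_2$ have frequencies of size $\kappa N$ and $\kappa'N$ in $x'$, while a primed derivative of an amplitude is $o(N)$. Altogether,
\[
\|U(0)\|_{\X^j}\lesssim AN^j\big(\kappa^j+\eta\kappa'^j+o(1)\big),\qquad j\ge\tfrac12.
\]
Since $AN^s=1$, this gives $\|U(0)\|_{\X^s}\lesssim\kappa^s$ and $\|U(0)\|_{\X^{s'}}=O(N^{s'-s})$.

\textbf{Step 4.} The lower bound. Let $t_*=N\tau_*/\delta$. The slice $t'=t_*$ is the plane $t=\tau_*/\delta+wx_2$. On its part $|x_1|\le\ell$, $|x_2|\le Y$, the estimate \eqref{err} gives
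\[
v=\delta\big(2W_*\sin\phi_0+o(1)\big).
\]
This part has area $4\ell Y/N$ in the variables $x'$, and $\phi_0$ is affine on it with $\partial_{x_2'}\phi_0=\omega wN$. Take $\varphi=\zeta_0(2x_1/\ell,2x_2/Y)e^{i\phi_0}$, as a function of $x'$ on this slice. Its amplitude has frequency $O(N/Y)=o(N)$, with rapidly decreasing tails. Hence
\[
\Big|\int v(t_*)\overline\varphi\dd x'\Big|\gtrsim\frac{\delta\ell Y}{\omega^{1/2}N},\qquad
\|\varphi\|_{H^{-s-1/2}}\lesssim(\omega N)^{-s-\frac12}\Big(\frac{\ell Y}N\Big)^{\frac12}.
\]
The quotient of these two quantities is at least a constant times $AN^s\omega^s\gtrsim\kappa^{-s}$. This proves (iii).

Finally, (i) holds with $R=C(\kappa)N/\delta$. Since $\delta^{-1}=h^4N^{4s}$,
\[
R^\sigma\|U(0)\|_{\X^{s'}}=O\big(h^{4\sigma}N^{\sigma+s'-(1-4\sigma)s}\big)=o(1),
\]
by the assumption on $s$. This completes the proof of (ii) for all small $\delta$.
\end{proof}

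\end{document}
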